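# $K^\pm\to\pi^\pm a$ and $K^0\to\pi^0a$ at Next-to-Leading Order: The Complete Octet and 27-plet Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an axion-like particle (ALP) with flavor-conserving couplings, the decay $K\to\pi a$ is known at next-to-leading order (NLO) in chiral perturbation theory only for charged kaons and only for the weak octet. We derive the NLO amplitudes of both charged and neutral kaons for the octet and both 27-plet operators, including all counterterms. The results are given in closed form in the isospin limit, for arbitrary ALP mass and flavor-diagonal couplings. They follow from two short one-loop formulas valid for any left-handed current–current operator and any quark masses. We also reduce the basis of $\theta$-dependent octet counterterms from nine operators to seven and determine all their anomalous dimensions. As an application, we relate the neutral octet amplitude to the charged one and to the measured $K\to\pi\pi$ amplitude. For a light ALP, unknown low-energy constants enter this relation only at order $m_\pi^2/(4\pi F_\pi)^2$.

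## 1 Introduction

Kaon decays are among the most sensitive laboratory probes of light ALPs. An ALP with purely flavor-conserving couplings is still produced in $K\to\pi a$, because the weak interaction supplies the change of strangeness. The chiral description of this process originates in [1]. The correct leading-order (LO) amplitudes were obtained in [2], and neutral-kaon phenomenology was developed further in [3,4].

Cornella, Galda, Neubert and Wyler [5] computed the octet contribution to $K^\pm\to\pi^\pm a$ at NLO. They kept the 27-plet at LO, left the neutral mode open, and fixed only some of the anomalous dimensions of their new counterterms. Wang, Guo and Zhou [6] recently treated both modes at LO in the $U(3)$ theory and added $\pi\pi$ rescattering by unitarization. They found a pronounced effect in the neutral mode. Unitarization does not supply the crossed-channel loops, tadpoles and counterterms of the same chiral order.

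The missing pieces matter. The 27-plet dominates the charged amplitude for the up-quark coupling, and the neutral mode contains the strongly rescattering $I=0$ channel. In this work we compute them. To our knowledge, this is the first NLO result for the neutral mode and for the 27-plet in either mode. The charged octet amplitude of [5] is contained as a special case.

We use the background-field method [7,8] and separate factorizable from non-factorizable loops, as in $1/N_c$ studies of $K\to\pi\pi$ [9]. Off-shell weak amplitudes defined through pseudoscalar densities were studied for two-point functions in [10]. One of our building blocks, the $K\to\pi$ matrix element with momentum insertion, has been considered for lattice applications [11]. The on-shell $K\to\pi\pi$ amplitudes [10,12] serve as checks.

Section 2 sets up the Lagrangians and renormalizes the $\theta$-dependent operators. Section 3 derives the amplitudes, Section 4 discusses their consequences, and Section 5 concludes. Appendix A contains the flavor algebra.

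## 2 Effective Lagrangians

### 2.1 Chiral Lagrangian at $\mathcal O(p^2)$

We adopt the theory of [5], but normalize the decay constant to $F\approx92$ MeV. We work to first order in $G_F$ and in $\alpha=a/f$, and omit electromagnetism and electroweak penguins. Flavor traces are written $\langle\dots\rangle$. For diagonal coupling matrices $c^{v,a}$, the sources are

$$l_\mu=\tfrac12(c^v-c^a)\partial_\mu\alpha,\qquad r_\mu=\tfrac12(c^v+c^a)\partial_\mu\alpha,\qquad \theta=-2c_{GG}\,\alpha .$$

The meson field obeys $\det\Sigma=e^{-i\theta}$, and $D_\mu\theta=-2\tilde c_{GG}\,\partial_\mu\alpha$ with $\tilde c_{GG}=c_{GG}+\frac12\langle c^a\rangle$. We substitute

$$\Sigma=e^{\frac i2\alpha(c^v-c^a)}\,U\,e^{-\frac i2\alpha(c^v+c^a)}\,e^{\frac{2i}{3}\tilde c_{GG}\alpha},\qquad U=e^{i\phi}\in SU(3). \tag{2.1}$$

This removes $l_\mu$ and $r_\mu$. It replaces $\chi=2B_0m_q$ by $\chi-iJ$ and multiplies every $s\to d$ operator by $e^{i\kappa\alpha}$, where

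$$J=\alpha\chi n,\qquad n=\tfrac23\tilde c_{GG}-c^a,\qquad \kappa=\tfrac12\big[(c^a_{dd}-c^a_{ss})-(c^v_{dd}-c^v_{ss})\big]. \tag{2.2}$$

Define $L_\mu=-i(\partial_\mu U)U^\dagger$, and Hermitian $S,P$ by $S-iP=2(\chi-iJ)U^\dagger$. Our $L_\mu$ is traceless, and the current of [5] corresponds to $L_\mu-\frac13D_\mu\theta$. The Lagrangian becomes

$$\mathcal L=\frac{F^2}{4}\langle L^2+S\rangle+F^4\Big[e^{i\kappa\alpha}\sum_iG_iO_i+\big(G_8^\theta-\tfrac23G_8\big)D_\mu\theta\,L^\mu_{32}+\text{h.c.}\Big]. \tag{2.3}$$

The labels $i=8,\frac12,\frac32$ denote the octet and the two 27-plet components. With Lorentz contractions understood,

$$\begin{aligned}
O_8&=O_\pi-O_\eta,\qquad O_{1/2}=O_\pi+9O_\eta,\qquad O_{3/2}=L_{31}L_{12}+L_{32}(L_{11}-L_{22}),\\
O_\pi&=L_{31}L_{12}-\tfrac12L_{32}(L_{11}-L_{22}),\qquad O_\eta=\tfrac12L_{32}(L_{11}+L_{22}).
\end{aligned} \tag{2.4}$$

We write each operator as $\frac12b(L_\mu,L^\mu)$, where $b$ is a symmetric bilinear form acting on the traceless parts of its arguments. The coefficient of $O_\eta$ is denoted by $h$, so that $h=-1,9,0$ for $i=8,\frac12,\frac32$.

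Flavor-violating ALP couplings act through an $s\to d$ current. So does the weak mass term, once it is rotated away and the octet counterterms are shifted as in Section 2.7 of [5]. These contributions are known at NLO for $K^-$ [5], and isospin multiplies them by $-1/\sqrt2$ for $\bar K^0$. They are to be added to the amplitudes below.

### 2.2 Chiral Lagrangian at $\mathcal O(p^4)$

We build all operators from the traceless $L_\mu$. At zeroth order in $\alpha$,

$$\partial_\mu P=\tfrac12\{L_\mu,S\}+\tfrac i2[L_\mu,P]. \tag{2.5}$$

The relevant strong $\theta$-terms of [5] therefore combine into $-\ell\,(\partial^\mu D_\mu\theta)\langle P\rangle$, with the scale-independent coefficient $\ell=L_1^\theta-L_2^\theta-\frac23L_5$. Their only effect is to replace $\tilde c_{GG}$ by $\tilde c_{GG}(1+12\ell m_a^2/F^2)$ inside $n$.

For the octet we use $G_8F^2\sum(N_iW_i+\bar N_i^\theta W_i^\theta)$, with the operators numbered as in Section 2.6 of [5]. The bar records our use of the traceless current. For the 27-plet we use $G_{1/2,3/2}F^2\sum C_iQ_i$, where

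$$\begin{aligned}
Q_1&=\tfrac12b(S,S),& Q_2&=\tfrac12b(P,P),& Q_3&=b(L_\mu,\{S,L^\mu\}),\\
Q_4&=b(L_\mu,i[P,L^\mu]),& Q_5&=b(S,L^2),& Q_6&=\tfrac12b(L_\mu,L^\mu)\langle S\rangle,\\
Q_7&=\tfrac12\Box\, b(L_\mu,L^\mu),& Q_8&=\partial^\mu b(L_\mu,P),& Q_9&=D^\mu\theta\; b(L_\mu,S).
\end{aligned} \tag{2.6}$$

Of the complete 27-plet basis [8], only $Q_1,\dots,Q_6$ contribute to amplitudes with up to three legs when the field strengths vanish and the weak vertex carries no momentum [10]. Total derivatives now contribute because of the factor $e^{i\kappa\alpha}$. Both they and the terms linear in $D_\mu\theta$ require a vector of order $p^3$.

Up to the field equation and terms with three mesons, the only such vectors are $b(L_\mu,S)$, $b(L_\mu,P)$ and $b(L^\nu,\partial_\mu L_\nu)$. CP invariance, with the weak spurion transposed, pairs the first with $D^\mu\theta$ and the other two with $\partial^\mu$. Hence (2.6) is complete for $K\to\pi a$. Two surface terms are likewise found in [11].

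### 2.3 Renormalization of the $\theta$-dependent operators

Two of the nine operators $W_i^\theta$ are redundant. Integrate by parts and use (2.5), the identity $W_{\mu\nu}=4\partial_\nu L_\mu-2i[L_\nu,L_\mu]$, the field equation and the Cayley–Hamilton relation of [5]. This gives

$$W_5^\theta=-\tfrac12(W_1^\theta+W_2^\theta),\qquad W_3^\theta=-2W_2^\theta+6W_6^\theta-2W_7^\theta-4W_8^\theta . \tag{2.7}$$

The divergences of the other seven, $i=(1,2,4,6,7,8,9)$, need no new loop calculation. The $D_\mu\theta$ term in (2.3) is a left-handed source in the strong Lagrangian, with vanishing field strength. It shifts $L_\mu$ by $2F^2(G_8^\theta-\frac23G_8)\lambda_6D_\mu\theta$. Applying this shift to the Gasser–Leutwyler counterterms gives the coefficients proportional to $G_8^\theta$:

$$Z_i^{\theta\theta}=(2\Gamma_5,0,4\Gamma_4,4\Gamma_3,8\Gamma_1,8\Gamma_2,0)=\big(\tfrac34,0,\tfrac12,0,\tfrac34,\tfrac32,0\big). \tag{2.8}$$

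The operator $O_8$ has its usual counterterm $\sum Z_iW_i$ [8]. Rewriting this in terms of the current of [5] gives, in their convention,

$$\begin{aligned}
Z_i^\theta&=\tfrac13\big(2Z_5,\,-2Z_9,\,Z_6+2Z_8,\,2Z_1-Z_2,\,Z_2+Z_4,\,2(Z_2+Z_3+Z_4),\,0\big)-\tfrac23Z_i^{\theta\theta}\\
&=\big(\tfrac12,-\tfrac12,-\tfrac34,\tfrac32,-\tfrac13,-\tfrac23,0\big).
\end{aligned} \tag{2.9}$$

The first three entries of (2.8) and (2.9) satisfy the constraints derived in [5]. The last four were left undetermined there and are needed for $K\to\pi\pi a$.

## 3 Calculation of the $K\to\pi a$ decay amplitudes

### 3.1 Structure of the amplitudes

We take $m_u=m_d$ and abbreviate

$$\begin{gathered}
k=m_K^2,\quad y=m_\pi^2,\quad x=m_a^2,\quad e=\tfrac13(4k-y),\\
\Delta=k-y,\quad\sigma=k+y,\quad u=k-x,\quad v=x-y,\quad c=\tfrac12(\sigma-x).
\end{gathered}$$

The source $J$ induces a meson field $\phi=\alpha X_3$, where

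$$X_3=z_3\,\mathrm{diag}(1,-1,0)+z_8\,\mathrm{diag}(1,1,-2).$$

For diagonal fields, the quadratic NLO potential depends only on $\phi'=\phi+\alpha n$. It has the form $\sum_qa_q\phi_q'^2+4L_7\langle\chi\phi'\rangle^2$ with $a_u=a_d$. Trading $a_{u,s}$ for the NLO masses and solving the field equation gives

$$z_3=\frac{(n_u-n_d)\,m_\pi^2}{2(x-m_\pi^2)},\qquad
z_8=\frac{m_\eta^2n_s-\frac13\langle n\rangle\,m_\pi^2\,\big(F_\pi^2/F_\eta^2-64L_7\Delta/F^2\big)}{2(m_\eta^2-x)} . \tag{3.1}$$

As in [5], we exclude the narrow region $|x-y|\lesssim yF/f$. The loops also involve

$$w=y\big[z_8+\tfrac12(n_u+n_d)\big],\qquad \vartheta=\frac{\Delta}{8k}\big[2w-3(x+y)z_8\big].$$

The ALP enters (2.3) in three ways, each defining reduced amplitudes:

- The phase $\kappa\alpha$ gives $R_v$, the $K\to\pi$ matrix element of the weak operator at momentum transfer squared $x$.
- The $D_\mu\theta$ terms give $R_\theta$.
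- The isoscalar part of $J$ gives $R_s$. Its isovector part gives $R_+$ when it couples with the pion to isospin 0 or 2, and $R_-$ for isospin 1.

Let $e_{ij}$ be the elementary matrices. We represent the incoming $K^-,\bar K^0$ by $\sqrt2e_{31},\sqrt2e_{32}$ and the outgoing $\pi^-,\pi^0$ by $\sqrt2e_{12},\lambda_3$. With $M=R_s-\kappa R_v+\tilde c_{GG}R_\theta$, isospin gives

$$\begin{aligned}
i\mathcal A(K^-\to\pi^-a)&=\frac{F^4}{fF_KF_\pi}\Big\{\sum_{i=8,1/2}2G_i\big(M^i-z_3R_-^i\big)+G_{3/2}\big[2M^{3/2}+z_3\big(3R_+^{3/2}+R_-^{3/2}\big)\big]\Big\},\\
i\mathcal A(\bar K^0\to\pi^0a)&=\frac{\sqrt2F^4}{fF_KF_\pi}\Big\{\sum_{i=8,1/2}G_i\big(z_3R_+^i-M^i\big)+2G_{3/2}\big(M^{3/2}-z_3R_+^{3/2}\big)\Big\}.
\end{aligned} \tag{3.2}$$

The $K^+$ and $K^0$ amplitudes, and hence those of $K_{L,S}$, follow by CP conjugation, with $G_i\to G_i^*$ and the loop functions unchanged.

### 3.2 One-loop formulas

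This subsection holds for arbitrary quark masses, and we set $F=1$ in it. Split $L_\mu=A_\mu+V_\mu$ into parts odd and even in $\phi$. The strong field equations are, up to traces,

$$\partial\cdot A=-\tfrac12\big(\{\chi,\sin\phi\}+\{J,\cos\phi\}\big),\qquad \partial\cdot V=i\rho,\qquad \rho=\tfrac12\big([J,\sin\phi]-[\chi,\cos\phi]\big). \tag{3.3}$$

Expand around a solution by writing $U=e^{i\phi/2}e^{i\xi}e^{i\phi/2}$, and let a bar denote the average over $\xi$. At one loop,

$$\overline{b(X,Y)}=b(\overline X,\overline Y)+\overline{b(\delta X,\delta Y)},$$

where $\delta X$ is linear in $\xi$. The linearized field equations may be used in the second term, since the contact term $\delta^d(0)$ vanishes in dimensional regularization.

Define $\phi_\pm X=\phi X\pm X\phi$. Then $\delta L_\mu=\partial_\mu\xi_L+i[\xi_L,L_\mu]$ with $\xi_L=e^{i\phi_-/2}\xi$. Through second order in $\phi$,

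$$\delta A_\mu=\partial_\mu\psi+\tfrac12\phi_-(\partial_\mu\phi_-)\xi,\qquad
\delta V_\mu=\tfrac i2\big(\phi_-\partial_\mu\xi-(\partial_\mu\phi_-)\xi\big),\qquad \psi=\big(1-\tfrac18\phi_-^2\big)\xi. \tag{3.4}$$

Varying (3.3) gives

$$\delta\rho=\tfrac12\big[\chi,\sin(\tfrac12\phi_+)\xi\big]+\tfrac12\big[J,\cos(\tfrac12\phi_+)\xi\big].$$

The amplitudes $R_s$ and $R_\pm$ come from the parity-odd operator $b(A_\mu,V^\mu)$, at zero momentum and third order in the external fields. We integrate the gradient terms by parts. The remaining term is already of third order, so it needs only the free propagator, for which $\overline{\xi_a\partial_\mu\xi_b}=0$. Up to total derivatives,

$$i\,\overline{b(A_\mu,V^\mu)}=b\big((1+\omega)\phi,\overline\rho\big)+\overline{b(\psi,\delta\rho)}+\tfrac14\overline{b\big(\phi_-(\partial_\mu\phi_-)\xi,(\partial^\mu\phi_-)\xi\big)} . \tag{3.5}$$

Here $\overline{A_\mu}=(1+\omega)\partial_\mu\phi$ at linear order, and $\omega$ is the loop correction to the squared decay constants.

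The amplitude $R_v$ comes from the parity-even operator at second order. We use $b(\partial_\mu\psi,\partial^\mu\psi)=\frac12\Box b(\psi,\psi)-b(\psi,\Box\psi)$ and take $\Box\psi$ from (3.3) and (3.4):

$$\begin{aligned}
\overline{O_{\rm even}}={}&\tfrac12b\big(\overline{A_\mu},\overline{A^\mu}\big)+\tfrac14\Box\,\overline{b(\psi,\psi)}+\tfrac14\overline{b\big(\psi,\{\chi,\cos(\tfrac12\phi_+)\xi\}\big)}+\tfrac14\overline{b\big(\xi,[\partial^\mu(\phi_-\partial_\mu\phi_-)]\,\xi\big)}\\
&-\tfrac18\overline{b(\phi_-\partial_\mu\xi,\phi_-\partial^\mu\xi)}-\tfrac18\overline{b\big((\partial_\mu\phi_-)\xi,(\partial^\mu\phi_-)\xi\big)} .
\end{aligned} \tag{3.6}$$

Both formulas require the coincident propagator only to second order in the background. The interactions of $\xi=\xi_a\lambda^a$ are [7]

$$\tfrac1{16}\big\langle\partial_\mu\xi\,[[\phi,\partial^\mu\phi],\xi]\big\rangle+\tfrac1{16}\big\langle[\partial_\mu\phi,\xi]^2\big\rangle+\tfrac1{32}\big\langle\xi^2\big(\phi_+^2\chi+4\{J,\phi\}\big)\big\rangle . \tag{3.7}$$

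Write the last two terms as $\frac12\mathcal S_{ab}\xi_a\xi_b$. The first is a gauge coupling, of which only the longitudinal part contributes. That part is removed by the rotation $\xi\to e^{-\Lambda}\xi$, with $\Lambda=\frac18\,\mathrm{ad}\,\Box^{-1}[\phi,\Box\phi]$. For injected momentum squared $t$ one obtains

$$\overline{\xi_a\xi_b}=\delta_{ab}T_a+\mathcal S_{ab}B_{ab}(t)+\Lambda_{ab}(m_a^2-m_b^2)\bar J_{ab}(t), \tag{3.8}$$

where $a,b$ label mesons and $\bar J(t)=B(t)-B(0)$. Restoring $F$, and with the pole term $\lambda$ of [5,7],

$$\begin{aligned}
F^2T_a&=m_a^2\Big[2\lambda+\frac1{16\pi^2}\ln\frac{m_a^2}{\mu^2}\Big],\\
F^2B_{ab}(t)&=-2\lambda-\frac1{16\pi^2}\Big[1+\int_0^1\!dr\,\ln\frac{rm_a^2+(1-r)m_b^2-r(1-r)t-i0}{\mu^2}\Big].
\end{aligned}$$

### 3.3 Decay amplitudes at next-to-leading order

The flavor sums are performed in Appendix A. Define

$$\begin{aligned}
H_1(t,r)&=\tfrac18\big[(5t+r-3y-2k)B_{K\pi}(t)-3(k-r)\Delta\,\bar J_{K\pi}(t)/t\big],\\
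H_3(t,r)&=\tfrac14(k+r-t)B_{K\pi}(t),\\
H_\eta(t,r)&=\tfrac1{24}\big[(3t-r-y-2k)B_{K\eta}(t)-(k-r)\Delta\,\bar J_{K\eta}(t)/t\big].
\end{aligned}$$

We write $H=H(x,y)$, $H'=H(y,x)$ and $H^\pm=H\pm H'$. We also need

$$\begin{aligned}
E_\pi&=\big[\tfrac38(2\Delta-x)z_8+\tfrac12w\big]B_{K\pi}(y)-\tfrac38u\Delta z_8\,\bar J_{K\pi}(y)/y,\\
E_\eta&=\big[\tfrac38(2\Delta+5x)z_8-\tfrac12w\big]B_{K\eta}(y)+\tfrac38u\Delta z_8\,\bar J_{K\eta}(y)/y,\\
E_0&=\tfrac16\Delta\big[E_\eta+wB_{\pi\eta}(k)\big],\qquad \gamma=3T_\pi-2T_K-T_\eta .
\end{aligned}$$

By (2.4), the tree-plus-loop amplitudes combine as $R^8=R^\pi-R^\eta$ and $R^{1/2}=R^\pi+9R^\eta$. The parity-even ones are

$$\begin{aligned}
R_v^\pi&=c\big[1+H_1-\tfrac98T_\pi-2T_K-\tfrac34T_\eta\big]-\tfrac3{16}(3k-y+x)T_K,\\
R_v^\eta&=-\tfrac12(k+e-x)H_\eta+\tfrac1{48}\big[(9x-17k-5y)T_K+(3x+9k-7y)T_\eta\big],\\
R_v^{3/2}&=c\big[1+2H_3-\tfrac{15}4T_\pi-\tfrac72T_K-\tfrac34T_\eta\big].
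\end{aligned} \tag{3.9}$$

For the isoscalar source we find

$$\begin{aligned}
R_s^\pi={}&\tfrac32uz_8(1+H_1)+\Delta E_\pi-E_0+3\vartheta T_\pi-\tfrac14\gamma w\\
&+\tfrac3{16}z_8\big[(15x-11k+4y)T_\pi+3(7x-8k+y)T_K-(5k+y+2x)T_\eta\big],\\
R_s^\eta={}&\tfrac12z_8\big[\Delta(1+H_1)+(\Delta-3u)H_\eta\big]+E_0-\tfrac13\vartheta T_\eta\\
&+\tfrac1{16}z_8\big[(13y-9k)T_\pi+(9x-52k+43y)T_K+(x-11k+6y)T_\eta\big],\\
R_s^{3/2}={}&\tfrac32uz_8(1+2H_3)+\tfrac52\Delta E_\pi-E_0-\tfrac14\gamma w\\
&+\tfrac3{16}z_8\big[(30x-35k+y)T_\pi+12(3x-2k)T_K-(5k+y+2x)T_\eta\big].
\end{aligned} \tag{3.10}$$

For the isovector source with even isospin,

$$\begin{aligned}
R_+^\pi={}&\tfrac12(\Delta+u)+\Delta\big[\tfrac43H_3^++\tfrac13H_1^++\tfrac12H_\eta^+\big]-\tfrac12vH_1+\Delta\big(\Delta+\tfrac12x\big)B_{\pi\pi}(k)\\
&+\big(\tfrac{11}{16}v-\Delta-\tfrac12y+\tfrac{3\Delta v}{8k}\big)T_\pi+\big(y-\tfrac{15}8\Delta+\tfrac{21}{16}v\big)T_K+\tfrac18(v-5\Delta-4y)T_\eta,\\
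R_+^\eta={}&-\tfrac12(uH_\eta+\Delta H_\eta')-\tfrac1{18}\Delta xB_{\eta\eta}(k)-\tfrac3{16}(u+\Delta)T_K+\big(\tfrac v{48}-\tfrac\Delta8-\tfrac{\Delta v}{24k}\big)T_\eta,\\
R_+^{3/2}={}&\tfrac12(\Delta+u)+\Delta\big[\tfrac13H_3^++\tfrac56H_1^++\tfrac12H_\eta^+\big]-vH_3+\tfrac12\Delta(x-\Delta)B_{\pi\pi}(k)\\
&+\big(y-\tfrac{35}8\Delta+\tfrac{19}8v\big)T_\pi+\tfrac12(3v-6\Delta-y)T_K+\tfrac18(v-5\Delta-4y)T_\eta .
\end{aligned} \tag{3.11}$$

For isospin 1,

$$\begin{aligned}
R_-^\pi&=-\tfrac12v(1+H_1)+\Delta\big[-\tfrac23H_3^-+\tfrac13H_1^-+\tfrac12H_\eta^-\big]+v\big[\big(\tfrac3{16}+\tfrac{3\Delta}{8k}\big)T_\pi+\tfrac{21}{16}T_K+\tfrac58T_\eta\big],\\
R_-^\eta&=-\tfrac12(uH_\eta-\Delta H_\eta')+v\big[\tfrac3{16}T_K+\big(\tfrac1{48}-\tfrac\Delta{24k}\big)T_\eta\big],\\
R_-^{3/2}&=\tfrac52v(1+2H_3)+\Delta\big[-\tfrac53H_3^-+\tfrac56H_1^-+\tfrac12H_\eta^-\big]-v\big[\tfrac{75}8T_\pi+9T_K+\tfrac{13}8T_\eta\big].
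\end{aligned} \tag{3.12}$$

The counterterms follow by inserting the classical solution into $L_\mu$, $S$ and $P$. Each entry of Table 1 is multiplied by its coupling, $C_i/F^2$ or $N_i/F^2$, and added to the corresponding amplitude.

| | $R_v$ | $R_s$ | $R_+$ | $R_-$ |
|---|---|---|---|---|
| $Q_1$ | $\frac43h\Delta k$ | $-\frac23h\Delta\nu_s-4\Delta w$ | $-\frac23h\Delta(\nu+2x)$ | $-\frac23h\Delta\nu$ |
| $Q_2$ | $4ky$ | $2z_8(3yu+hx\Delta)$ | $2(yu+x\Delta)$ | $4kR_0$ |
| $Q_3$ | $4\sigma R_0$ | $4\sigma R_0+z_8\Delta[\frac83h\Delta+(h-1)(x-\Delta)]$ | $4\sigma R_0+2\Delta(x-\Delta)$ | $4\sigma R_0$ |
| $Q_2+Q_4$ | $4ky$ | $2(\sigma+x)R_0$ | $2(\sigma+x)R_0$ | $2(\sigma+x)R_0$ |
| $Q_5$ | $-\frac43h\Delta c$ | $z_8\Delta[2(x-\Delta)-\frac23h(3u-\Delta)]$ | $\frac23h\Delta(x-2\Delta-u)$ | $\frac23h\Delta v$ |
| $Q_6$ | $2\tau R_0$ | $2\tau R_0$ | $2\tau R_0$ | $2\tau R_0$ |
| $Q_7$ | $-xc$ | 0 | 0 | 0 |
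| $Q_8$ | $\Delta^2-x\sigma$ | 0 | 0 | 0 |
| $W_6$ | 0 | $-4\Delta^2z_8$ | 0 | 0 |
| $W_7$ | 0 | 0 | $4\Delta(x-\Delta)$ | 0 |
| $W_{11}$ | $-2k\tau$ | $\tau\nu_s$ | $\tau\nu-8\Delta x$ | $\tau\nu$ |
| $W_{13}$ | 0 | $-6\Delta(w-xz_8)$ | 0 | 0 |
| $W_{21}$ | $\Delta(\Delta+x)$ | 0 | 0 | 0 |

**Table 1.** Counterterm matrix elements. $R_0$ is the tree value of the amplitude in the given column, $\tau=2k+y$, $\nu=v(1+\Delta/k)$ and $\nu_s=3vz_8+8\vartheta$.

The remaining octet operators contribute like the following combinations, taken with $h=-1$:

$$\begin{gathered}
W_5\to Q_5+\tfrac23(Q_6+W_7),\quad W_8\to Q_6,\quad W_9\to Q_4,\quad W_{10}\to Q_1+\tfrac23W_{11},\\
W_{12}\to-Q_2+\tfrac23W_{13},\quad W_{20}\to-2Q_7,\quad W_{23}\to Q_8 .
\end{gathered}$$

Finally, the $D_\mu\theta$ term in (2.3) measures the divergence of the $s\to d$ current. Including counterterms,

$$\begin{aligned}
R_\theta^8={}&\Big(\frac23-\frac{G_8^\theta}{G_8}\Big)\Big\{\Delta(1+H_1+H_\eta)+\tfrac18\big[(13y-9k)T_\pi-10\Delta T_K+(y-5k)T_\eta\big]\Big\}\\
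&-\frac{2\Delta}{F^2}\big[(\sigma+x)\bar N_1^\theta-(\sigma-x)\bar N_2^\theta+\tau\bar N_4^\theta\big],\\
R_\theta^{1/2,\,3/2}={}&\frac{C_9}{F^2}\big[\tfrac43h\Delta^2-2\Delta(x-\Delta)\big].
\end{aligned} \tag{3.13}$$

Equations (3.1), (3.2) and (3.9)–(3.13), together with Table 1, are our main result.

The only absorptive part is that of $B_{\pi\pi}(k)$ in $R_+$. Unitarity explains why none was found in [5]. In the physical region $m_a<3m_\pi$, so there is no cut in $x$. Three pions with zero angular momentum have the wrong parity to scatter into $\pi a$. This leaves the $S$-wave $\pi\pi$ state, which has $I=2$ for a charged kaon. In the isospin limit, the charged $\Delta I=\frac12$ amplitude thus has no absorptive part at any chiral order.

### 3.4 Consistency checks

*Ultraviolet poles.* The poles are extracted by setting $T_a\to2\lambda m_a^2/F^2$, $B\to-2\lambda/F^2$ and $\bar J\to0$. In all octet amplitudes they cancel against the known $Z_i$ and (2.8). In all 27-plet amplitudes they cancel for

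$$C_i=C_i^r+\lambda\,\big(-\tfrac16,\,0,\,\tfrac32,\,-\tfrac12,\,-\tfrac34,\,1,\,1,\,0,\,0\big)_i .$$

The constants of [10] are $(D_1,D_2,D_4,D_5,D_6,D_7)=(C_1,-C_2,2C_3,-2C_4,2C_5,C_6)$. We thus recover their anomalous dimensions $(-\frac16,0,3,1,-\frac32,1)$.

*Charged octet amplitude.* After re-expanding the prefactor of (3.2) and the mixing parameters (3.1), we reproduce the coefficients of $\ln\mu$ in Appendix B of [5] for $\tilde c_{GG}$, $c^a_{uu}$ and $c^v_{dd}-c^v_{ss}$, as functions of both masses. With the inputs of [5], we also recover their NLO values $0.24$ for $c^v_{dd}-c^v_{ss}$ and $-0.27$ for $c^a_{dd}-c^a_{ss}$ at $m_a=0$.

*Pion pole.* At $x=y$, $R_-$ vanishes, and $F^4R_+/(F_KF_\pi^3\Delta)$ must equal the NLO correction factor of $K\to\pi\pi$. With neutral meson masses and $\mu=0.77$ GeV, (3.11) gives the loop corrections

$$0.27+0.47i,\qquad 1.02+0.47i,\qquad -0.04-0.21i$$

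for $i=8,\frac12,\frac32$. These values and the local terms agree with [12].

*Soft-pion limit.* For $y=0$ and $x=k$, current algebra requires $R_s^{3/2}=0$ and $R_-^{3/2}=5R_+^{3/2}$. Both relations hold, with $R_+^{3/2}=\frac k2(1-4T_K-\frac34T_\eta)$. This tests the finite terms far from the pion pole.

## 4 Phenomenological consequences

### 4.1 Numerical size of the loop corrections

We use $m_K=493.7$ MeV, $m_\pi=139.6$ MeV and $\sqrt2F_\pi=130.2$ MeV. In units $m_K=1$, each renormalized amplitude has the form

$$R=R_0+\epsilon\,(a_1+a_2\,\mathsf L)+\text{counterterms},\qquad \epsilon=\frac{m_K^2}{(4\pi F_\pi)^2}=0.182,\qquad \mathsf L=\ln\frac{\mu^2}{m_K^2}.$$

Table 2 lists the coefficients for $m_a=0$. The large logarithms are partly compensated by the prefactor $F^4/(F_KF_\pi)$.

| | $R_0$ | $a_1$ | $a_2$ |
|---|---|---|---|
| $R_+^8$ | 0.96 | $1.37+2.19i$ | 3.28 |
| $R_-^8$ | 0.04 | $0.03$ | 0.10 |
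| $R_v^{1/2}$ | 0.54 | $-0.51$ | 4.19 |
| $R_s^{1/2}$ | $5.64z_8$ | $-3.44z_8+0.38w$ | $42.0z_8+1.15w$ |
| $R_+^{1/2}$ | 0.96 | $0.12+2.19i$ | 9.17 |
| $R_-^{1/2}$ | 0.04 | $-0.08$ | 0.33 |
| $R_v^{3/2}$ | 0.54 | $0.20$ | 2.87 |
| $R_s^{3/2}$ | $1.50z_8$ | $0.32z_8-0.05w$ | $8.56z_8+0.31w$ |
| $R_+^{3/2}$ | 0.96 | $-0.13-1.10i$ | 3.36 |
| $R_-^{3/2}$ | $-0.20$ | $-0.03$ | $-1.16$ |

**Table 2.** Tree and loop coefficients of the isovector octet amplitudes and of the 27-plet amplitudes for a massless ALP.

### 4.2 Amplitudes in terms of $K\to\pi\pi$ data

For the octet, $M$ cancels between the two lines of (3.2), and with it $G_8^\theta$ and all $\bar N_i^\theta$. The weak mass term and the flavor-violating couplings cancel too. What remains is

$$\mathcal A(K^-\to\pi^-a)+\sqrt2\,\mathcal A(\bar K^0\to\pi^0a)=\sqrt2\,z_3\,\frac{F_\pi}{f}\,\mathcal A(\bar K^0\to\pi^0\pi^0)\;r_0(x), \tag{4.1}$$

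where $r_0(x)=[R_+^8(x)-R_-^8(x)]/R_+^8(y)$. At LO, $r_0=1$ for every ALP mass. Estimates based on ALP–pion mixing, as in [3], are incomplete for the separate modes [2]. Equation (4.1) identifies a combination that does have this form, and gives its NLO correction.

By Table 1, the counterterms enter $r_0$ only through

$$N_*=N_5+2N_7-N_9-2N_{10}-4N_{11}-2N_{12},$$

multiplied by $2(m_a^2-m_\pi^2)/F^2$. For a massless ALP,

$$r_0(0)=1-\epsilon\,(0.071+0.071\,\mathsf L+0.104\,i)-\frac{2m_\pi^2}{F_\pi^2}N_*^r(\mu). \tag{4.2}$$

A value $N_*^r=1/(16\pi^2)$ changes this by only 3%. The prescription of [5] sets unknown constants to zero at $\mu_0=1.4$ GeV and varies $\mu_0$ by a factor $\sqrt2$. With this assumption,

$$r_0(0)=0.96\pm0.01-0.02\,i .$$

For the measured $A_0=2.7\times10^{-7}$ GeV [12], the right side of (4.1) has modulus $3.4\times10^{-8}\,\text{GeV}^2\,|z_3|/f$ and carries the $I=0$ rescattering phase. The LO expression with $g_8=3.61$, the value used in [5], gives $2.5\times10^{-8}\,\text{GeV}^2\,|z_3|/f$. Where this term dominates, the neutral rate exceeds that LO estimate by a factor of about 1.9.

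Similarly, the isovector $\Delta I=\frac32$ part of the charged amplitude equals

$$z_3\,\frac{F_\pi}{f}\,\mathcal A(K^-\to\pi^-\pi^0)\,r_2(x),\qquad r_2(x)=\frac{3R_+^{3/2}(x)+R_-^{3/2}(x)}{3R_+^{3/2}(y)} .$$

The same prescription gives $r_2(0)=0.88\pm0.03-0.02\,i$, compared with $0.97$ at LO. The quoted errors reflect the scale variation only.

Isospin-breaking terms enhanced by $(m_d-m_u)/(m_d+m_u)$ arise from the pion propagator. They can be kept at leading order by using

$$z_3=\frac{B_0\big[m_u(n_u+z_8)-m_d(n_d+z_8)\big]}{x-y}.$$

This matters for a gluon-coupled ALP, for which $z_3$ would otherwise vanish. We have not evaluated the remaining isospin-breaking terms at NLO.

## 5 Conclusions

We have obtained the complete isospin-symmetric $\mathcal O(p^4)$ amplitudes for $K^\pm\to\pi^\pm a$ and $K^0\to\pi^0a$ generated by the octet and 27-plet weak Lagrangians. This extends [5] from one operator and one charge mode to all three operators and both modes. It also supplies the one-loop terms that a unitarized LO amplitude [6] lacks. In addition, we have removed two redundant $\theta$-dependent octet counterterms and fixed the divergences of the other seven.

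For a light ALP, the neutral octet amplitude follows from the charged one and $K\to\pi\pi$ data, with only a few-percent sensitivity to unknown constants in (4.1). The isoscalar amplitudes still depend on poorly known couplings such as $G_8^\theta$, so we do not claim a stronger bound on $\tilde c_{GG}$. Since (3.5) and (3.6) hold for arbitrary quark masses, they can also be used to compute strong isospin breaking at NLO.

## Appendix A: Flavor algebra

We set $F=1$. Every operator in (2.4) is a sum of terms $(L_{31},L_{32})\,\varepsilon\;\mathrm{tr}(dL_l)$. Here $\varepsilon$ is an isospinor, $L_l$ is the upper $2\times2$ block, and $d=\mathbf d+\frac12h$ with $\mathbf d$ traceless.

The kaon matrix $X_1$ has third row $(\bar K,0)$. All results below are $2\times2$ matrices, to be placed between $\bar K$ and $\varepsilon$. For the pion ($j=2$) and the ALP ($j=3$), write

$$X_j=\mathrm{diag}(Z_j,\zeta_j),\quad \hat Z_j=Z_j-\zeta_j,\quad (r_2,r_3)=(y,x),\quad u_j=k-r_j,\quad v_j=r_j-y .$$

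The source $\chi n=\mathrm{diag}(J_l,J_s)$ belongs to leg 3, and $J_\pm=J_l\pm J_s$. The products $c_{ij}=-p_i\cdot p_j$ of incoming momenta are $c_{12}=c$, $c_{13}=\frac12(x+\Delta)$ and $c_{23}=\frac12(x-\Delta)$.

Decompose the fluctuation as

$$\xi=\begin{pmatrix}\Pi+\hat\eta&N\\N^\dagger&-2\hat\eta\end{pmatrix},\qquad
\overline{NN^\dagger}=2T_K,\quad \overline{\Pi\,\mathrm{tr}(Y\Pi)}=T_\pi(2Y-\mathrm{tr}\,Y),\quad \overline{\hat\eta^2}=\tfrac13T_\eta .$$

The commutator $[X_j,\xi]$ has upper block $[Z_j,\Pi]$ and lower-left block $-N^\dagger\hat Z_j$. For $[X_1,\xi]$ these blocks are $-N\bar K$ and $\bar K(\Pi+3\hat\eta)$.

### A.1 Non-factorizable tadpoles

The last term of (3.5) gives

$$\begin{aligned}
\tfrac12\sum_{2\leftrightarrow3}\Big\{&c_{23}\big(T_\pi[Z_2,[d,Z_3]]+T_Kd\hat Z_2\hat Z_3\big)\\
&+c_{13}T_\pi\big([[d,Z_2],Z_3]-[d,Z_3]\hat Z_2\big)+c_{13}T_K\big([d,Z_2]\hat Z_3-d\hat Z_3\hat Z_2\big)\Big\}.
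\end{aligned} \tag{A.1}$$

At first order, $2\delta\rho$ has blocks $v_j[Z_j,\Pi]$ and $u_jN^\dagger\hat Z_j$ for leg $j$, and blocks $0$ and $\Delta\bar K(\Pi-\hat\eta)$ for the kaon. Hence $\overline{b(\psi-\xi,\delta\rho)}$ equals

$$-\tfrac18\sum_{2\leftrightarrow3}\Big\{\Delta T_\pi[[d,Z_2],Z_3]+v_3T_\pi\big([Z_2,[d,Z_3]]-[d,Z_3]\hat Z_2\big)-u_3T_K\big(d\hat Z_2+[d,Z_2]\big)\hat Z_3\Big\}. \tag{A.2}$$

The third-order part of $\delta\rho$ includes the diagram in which a zero-momentum kaon is absorbed by the weak vertex. By (3.3), this kaon component of the classical field is $\frac16\phi^3+\{J,\phi^2\}/(4k)$. Define

$$\Xi=2T_\pi\mathbf d+\tfrac13hT_\eta,\qquad \Xi_s=-\tfrac23hT_\eta,\qquad \tilde\Xi=\Xi+\Xi_s .$$

The third-order terms then sum to

$$\begin{aligned}
&\tfrac\Delta{16}\big(\Xi_s\{Z_2,Z_3\}-Z_2\Xi Z_3-Z_3\Xi Z_2\big)+\tfrac{\Delta}{8k}Z_2J_+\tilde\Xi\\
&\quad+\tfrac1{16}\big(\{Z_2,\Xi\}+\tilde\Xi Z_2\big)J_--\tfrac18T_K\big([d,J_l]Z_2+\{[d,J_l],Z_2\}\big).
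\end{aligned} \tag{A.3}$$

### A.2 Non-factorizable bubbles

Let $(i,j)=(2,3)$ or $(3,2)$, with the kaon and leg $j$ at the strong vertex and $t=r_i$. Put

$$\Omega_j=2\sigma Z_j+2(3k-y)\zeta_j+4J_+\delta_{j3}.$$

For $\Pi=\Pi_b\tau^b$, equations (3.7) and (3.8) give $\overline{N^\dagger\Pi_b}=\bar K\,\mathcal E^j_\pi(\tau^b)$ and $\overline{N^\dagger\hat\eta}=\frac13\bar K\,\mathcal E_\eta^j$, where

$$\begin{aligned}
\mathcal E_\pi^j(Y)&=\big[\tfrac14c_{1j}(Y\hat Z_j-[Z_j,Y])+\tfrac1{16}\Omega_jY\big]B_{K\pi}(t)-\frac{u_j\Delta}{8t}\hat Z_jY\,\bar J_{K\pi}(t),\\
\mathcal E_\eta^j&=\big[\tfrac34c_{1j}\hat Z_j-\tfrac1{16}\Omega_j\big]B_{K\eta}(t)+\frac{u_j\Delta}{8t}\hat Z_j\,\bar J_{K\eta}(t).
\end{aligned}$$

Their contribution to $\overline{b(\xi,\delta\rho)}$ is

$$\sum_{(i,j)}\Big\{v_i\,\mathcal E_\pi^j([d,Z_i])+u_i\big(\mathcal E_\pi^j(\mathbf d)+\tfrac16h\,\mathcal E_\eta^j\big)\hat Z_i\Big\}. \tag{A.4}$$

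Write $X\cdot Y=\frac12\mathrm{tr}(XY)$. With the kaon at the weak vertex, the isoscalar and isovector sources give, respectively,

$$\begin{gathered}
\tfrac16\Delta w\,\big(hZ_2-\{Z_2,\mathbf d\}\big)B_{\pi\eta}(k),\\
\Delta\Big\{\Delta(Z_2\cdot Z_3)\mathbf d+c_{23}\big[(\mathbf d\cdot Z_2)Z_3+(\mathbf d\cdot Z_3)Z_2\big]\Big\}B_{\pi\pi}(k)-\tfrac1{18}h\Delta x\,(Z_2\cdot Z_3)B_{\eta\eta}(k).
\end{gathered} \tag{A.5}$$

### A.3 Factorizable terms

The free average of $\xi^2$ is $g=\mathrm{diag}(g_l,g_l,g_s)$, with $g_l=3T_\pi+2T_K+\frac13T_\eta$ and $g_s=g_l-\gamma$. Expanding $\rho$ to second order in $\xi$ gives

$$\overline\rho=\tfrac14\big[\chi,\phi^2+\overline{\xi^2}\big]+\tfrac12[J,\phi]-\tfrac1{32}[\chi,\phi_+^2g]-\tfrac18[J,\phi_+g].$$

The loop corrections to the squared decay constants are [7]

$$\omega_\pi=-2T_\pi-T_K,\qquad\omega_K=-\tfrac34(T_\pi+2T_K+T_\eta),\qquad\omega_\eta=-3T_K.$$

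We eliminate $\chi$ and $J$ with the one-loop linear field equations. They equate $(1+\omega_j)r_jX_j$ to the traceless part of $(1-\frac12g)\chi(X_j+n\delta_{j3})$. They also equate $(1+\omega_K)k$ to $1-\frac14(g_l+g_s)$ times the bare squared kaon mass. The strong counterterms only renormalize the external legs. The first term of (3.5) becomes

$$\begin{gathered}
\sum_{(i,j)}(1+\omega_i)\,\rho_j\,\mathrm{tr}(dZ_i)+\tfrac12(1+\omega_K+\omega_\pi)\,v\,\mathrm{tr}\big(d[Z_3,Z_2]\big),\\
\rho_j=\tfrac12\big[(1+\omega_K)k-(1+\omega_j)r_j\big]\hat Z_j-\tfrac1{32}\gamma\,\Omega_j+\tfrac12\Delta\Big[\sum_b\mathcal E_\pi^j(\tau^b)\tau^b-\tfrac13\mathcal E_\eta^j\Big].
\end{gathered} \tag{A.6}$$

The coefficient of $Z_2$ in $2\rho_2$ is the curly bracket in (3.13).

### A.4 Parity-even terms

Three commutator contractions occur in (3.6):

$$\begin{aligned}
\overline{b(\xi,[X_1,[X_2,\xi]])}&=2T_\pi[Z_2,d]-2T_KdZ_2,\\
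\overline{b(\xi,[X_2,[X_1,\xi]])}&=-(2T_\pi\mathbf d+hT_\eta)Z_2-2T_K[d,Z_2],\\
\overline{b([X_1,\xi],[X_2,\xi])}&=2T_\pi[d,Z_2]+2T_KdZ_2 .
\end{aligned}$$

For a loop meson of mass $m$, their weights are $\frac1{16}(2\Delta-x-m^2)$, $-\frac1{16}(2\Delta+x+m^2)$ and $-\frac14(m^2+c)$. The factorizable, bubble and anticommutator terms add

$$\begin{aligned}
&c(1+\omega_K+\omega_\pi)\,\mathrm{tr}(dZ_2)+2c\,\mathcal E_\pi^2(\mathbf d)+\tfrac16h(k+e-x)\,\mathcal E_\eta^2\\
&\quad-\tfrac18T_K\big[y(2dZ_2+Z_2d)-\tfrac23\sigma hZ_2\big]-\tfrac k{16}\big(\{Z_2,\Xi\}+\tilde\Xi Z_2\big).
\end{aligned} \tag{A.7}$$

### A.5 Isospin projection

For $O_\pi$ one sums over $\mathbf d=\frac12\tau^b$ with $\varepsilon^b=\tau^b(0,1)^T$. For $O_{3/2}$ the spinors obey $\tau^b\varepsilon^b=0$. For $O_\eta$ one has $\mathbf d=0$ and $h=1$.

In $R_s$ and $R_v$, the pair $(\mathbf dZ_2,Z_2\mathbf d)$ therefore reduces to $(-\frac12,\frac32)$ for $O_\pi$ and to $(1,0)$ for $O_{3/2}$. For $O_\eta$, $Z_2$ reduces to 1.

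For the isovector source, products of three Pauli matrices reduce to the four structures

$$\big((Z_2\cdot Z_3)\,\mathbf d,\;(\mathbf d\cdot Z_2)\,Z_3,\;(\mathbf d\cdot Z_3)\,Z_2,\;\tfrac12\mathbf d\cdot[Z_2,Z_3]\big).$$

In the normalization of (3.2), their values are

$$R_+^\pi:\big(\tfrac32,\tfrac12,\tfrac12,0\big),\quad R_-^\pi:\big(0,-\tfrac12,\tfrac12,\tfrac12\big),\quad R_+^{3/2}:\big(0,\tfrac12,\tfrac12,0\big),\quad R_-^{3/2}:\big(0,-\tfrac12,\tfrac12,-1\big).$$

In $R_\pm^\eta$ one has $Z_2Z_3\to1$ and $Z_3Z_2\to\pm1$. With these substitutions, Section A.4 gives (3.9), and the sum of (A.1)–(A.6) gives (3.10)–(3.12).
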